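# An elementary proof of the monic inversion principle for complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a commutative Noetherian ring of dimension $d$, and let $I\subset R[T]$ be an ideal of height $n$, where $2n\ge d+3$. We show that $n$ generators of $I/I^2$ lift to generators of $I$ if they do so after inverting the monic polynomials. Das, Tikader and Zinna proved this for regular domains essentially of finite type over an infinite perfect field of characteristic $\neq 2$. Our proof needs none of these extra hypotheses. It uses only prime avoidance, Nakayama's lemma and basic dimension theory.

## 1. Introduction

All rings are commutative and Noetherian. We write $R(T)$ for the ring obtained from $R[T]$ by inverting all monic polynomials.

**Theorem.** *Let $R$ be a ring of dimension $d$, and let $I\subset R[T]$ be an ideal of height $n$, where $2n\ge d+3$. Suppose that $I=(f_1,\dots,f_n)+I^2$, and that*
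$$IR(T)=(G_1,\dots,G_n)\quad\text{with}\quad G_i-f_i\in I^2R(T).$$
*Then $I=(F_1,\dots,F_n)$ for some $F_i$ with $F_i-f_i\in I^2$.*

**Previous results.**

- The case where $I$ contains a monic polynomial is due to Mandal [Ma], building on Mohan Kumar [MK].
- Das [D, Proposition 5.8] treated $n=d\ge3$ for certain rings, including affine domains over an algebraically closed field of characteristic zero.
- Bhatwadekar and Keshari [BK, Proposition 4.9] proved a variant for regular domains containing a field; see [BD] for an extension. It has $I^2T$ in place of $I^2$, so it presupposes a solution at $T=0$.
- Das, Tikader and Zinna [DTZ, Theorem 4.11] proved the Theorem for regular domains essentially of finite type over an infinite perfect field of characteristic $\ne2$.
- Keshari and Tikader [KT] removed the word "perfect" from that result. They also allowed surjections from extended projective modules, which we do not consider.

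The proofs in [DTZ] and [KT] translate the problem into one about the action of an elementary orthogonal group on a quadric. They rely on the solution of Nori's homotopy question [BK, Theorem 4.13], on Stavrova's homotopy invariance theorem, and on results of Mandal and Mishra.

**What is new.** We give a direct proof from textbook commutative algebra. It uses no Euler class groups, quadratic forms, homotopy theorems or patching of projective modules, and it does not use the theorems of Horrocks, Quillen–Suslin or Mandal.

The proof works over every Noetherian ring, so it answers [DTZ, Question 1.6] throughout the range $2n\ge d+3$. To my knowledge this generality is also new. The bound cannot be relaxed to $2n\ge d+2$, since the statement fails for $d=n=2$ [BS1, Example 3.15].

**The idea.** A general lift of $(f_1,\dots,f_n)$ vanishes on $V(I)$ and on a disjoint closed set of extra zeros. Over $R(T)$, elementary operations make the zero set of the first $n-1$ entries split into two pieces, one containing $V(I)$ and the other the extra zeros (Lemma 2). On the second piece we add a high power of a monic polynomial to the last entry. This removes the extra zeros over $R(T)$, and the high power clears all denominators. The result is a lift over $R[T]$ whose extra zeros are finite over $R$. An explicit substitution pushes these to $T=\infty$ (Lemma 3).

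Lemma 1 is the usual general position argument, as in [EE]. The initial choice of lift and Lemma 2 are modelled on the moving lemma and subtraction principle of Bhatwadekar and Sridharan [BS1, BS2]. The use of a monic entry and of Nakayama's lemma over $R$ in Lemma 3 follows [MK] and [Ma]. The substitution there is in the spirit of those used by Quillen and Suslin for Serre's problem.

## 2. Preliminaries

For a row $v$, we write $(v)$ for the ideal generated by its entries. The primes containing $(v)$ are the *zeros* of $v$, and they form the set $V(v)$. Congruences between rows are entrywise. An *elementary operation* adds a multiple of one entry to another. The unit ideal has height $\infty$.

We use two standard facts.

**(N)** Suppose $I=(v)+I^2$. We call the primes in $V(v)\setminus V(I)$ the *extra zeros* of $v$. By Nakayama's lemma they form the support of $I/(v)$. So they form a closed set, which is empty exactly when $(v)=I$.

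**(D)** For any ring $R$ and any ideal $I\subset R[T]$,
$$\dim R[T]\le\dim R+1,\qquad \dim R(T)\le\dim R,\qquad \operatorname{ht}(I\cap R)\ge\operatorname{ht}I-1 .$$
Indeed, a prime $\mathfrak P\subset R[T]$ lying over $\mathfrak p$ has height $\operatorname{ht}\mathfrak p$ if $\mathfrak P=\mathfrak p[T]$, and height $\operatorname{ht}\mathfrak p+1$ otherwise [Ka, Theorem 149]. In the second case, if $\mathfrak p$ is maximal, then $\mathfrak P$ contains a monic polynomial.

**Lemma 1.** *Let $\mathfrak a$ be an ideal of a ring $C$, let $v\in C^r$, and let $X\subset\operatorname{Spec}C$ be a subspace of dimension $<r$. After adding suitable elements of $\mathfrak a$ to the entries of $v$, every zero of $v$ outside $V(\mathfrak a)$ has height $\ge r$ and lies outside $X$.*

*In particular, if $(v_1,\dots,v_r,y)$ has no zero in $X$, then after adding suitable multiples of $y$ to the $v_i$, the row $v$ has no zero in $X$.*

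*Proof.* We change the entries in order. Suppose $v_1,\dots,v_{i-1}$ have been chosen, and put $Y=V(v_1,\dots,v_{i-1})\setminus V(\mathfrak a)$. Take the minimal primes in $Y$, and one point on each irreducible component of $X\cap Y$. None of these finitely many primes contains $\mathfrak a$. By prime avoidance, some element of $v_i+\mathfrak a$ lies in none of them, and we take it as the new $v_i$.

Each step raises the least height of a prime in $Y$, and lowers the dimension of $X\cap Y$ until this set is empty. After $r$ steps we have the first assertion. For the second, take $\mathfrak a=(y)$. ∎

## 3. Separating the extra zeros

**Lemma 2.** *Let $B$ be a ring of dimension $\le 2n-3$, and let $J\subset I$ be ideals with $\dim B/J\le n-2$. Let $a,G\in B^n$ satisfy*
$$I=(G),\qquad a\equiv G \pmod{I^2},\qquad \operatorname{ht}\,(a)\ge n,$$
*and suppose that no extra zero of $a$ contains $J$. Then there are $\sigma\in GL_n(B)$ and $e\in J^2$ such that the row $b=a\sigma$ satisfies:*

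*(i) $\operatorname{ht}\,(b_1,\dots,b_{n-1})\ge n-1$;*

*(ii) $(b_1,\dots,b_{n-1},\,b_n+xe)=I$ for every $x\in B$ such that $b_n+x$ is a unit.*

*Proof.* Let $Z=V(a)\setminus V(I)$, so $\dim Z\le n-3$. We start with $b=a$ and change $b$ only by elementary operations, so $(b)=(a)$ throughout. The index $i$ runs over $1,\dots,n-1$.

*Step 1.* Put $g=G_n$. Apply Lemma 1 to $(G_1,\dots,G_{n-1})$ with $\mathfrak a=(g)$ and $X=Z$. Perform the same elementary operations on $b$, so that still $b\equiv G \pmod{I^2}$.

Put $L=(G_1,\dots,G_{n-1})$. A prime containing both $L$ and $g$ contains $I$, so it has height $\ge n$ and is not in $Z$. Lemma 1 covers the other primes containing $L$. Hence
$$\operatorname{ht}L\ge n-1,\qquad \dim V(L)\le n-2,\qquad V(L)\cap Z=\emptyset .$$

*Step 2.* Since $I^2\subset L+(g^2)$, there are $w_1,\dots,w_n\in B$ with
$$b_i\equiv g^2w_i,\qquad b_n\equiv gy \pmod L,\qquad\text{where } y=1+gw_n .$$
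A zero of $(w_1,\dots,w_{n-1},y)$ in $V(L)$ would be a zero of $b$ not containing $g$, and so would lie in $Z$. Thus there is no such zero.

Adding $\lambda gb_n$ to $b_i$ replaces $w_i$ by $w_i+\lambda y$ and does not change $b_i$ modulo $I^2$. By Lemma 1 we may therefore assume that $(w_1,\dots,w_{n-1})+L=B$. Then $g^2\in(b_1,\dots,b_{n-1})+L$. Subtracting a combination of the $b_i$ from $b_n$, we obtain $b_n\equiv g\pmod L$.

Now $I=L+(b_n)$, so $b_i-G_i\in I^2\subset L^2+(b_n)$. Subtracting multiples of $b_n$ from the $b_i$, we obtain
$$b_i\equiv G_i\pmod{L^2}.\tag{1}$$

*Step 3.* Apply Lemma 1 to $(b_1,\dots,b_{n-1})$ with $\mathfrak a=b_nL^2$ and $X=V(J)$. This preserves (1), so $L=(b_1,\dots,b_{n-1})+L^2$. By (N),
$$V(b_1,\dots,b_{n-1})=V(L)\sqcup W\qquad\text{with $W$ closed.}$$
Every prime in $W$ has height $\ge n-1$ and lies outside $V(J)$. If the prime does not contain $b_n$, this is the conclusion of Lemma 1. If it contains $b_n$, it lies in $Z$, and the hypotheses on $a$ apply. Together with $\operatorname{ht}L\ge n-1$, this proves (i).

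The closed sets $W$ and $V(J^2L)$ are disjoint, so there is $e\in J^2L$ that takes the value $1$ at every point of $W$. The row in (ii) is congruent to $b$ modulo $I^2$, so by (N) it suffices to show that it has no extra zeros. On $W$, its last entry agrees with the unit $b_n+x$. On $V(L)$, it agrees with $b$, which has no extra zeros there. ∎

## 4. Removing extra zeros that are finite over $R$

From now on $A=R[T]$ and $B=R(T)$. We identify the primes of $B$ with the primes of $A$ that contain no monic polynomial.

**Lemma 3.** *Let $I\subset A$ be an ideal, and let $c\in A^n$ satisfy $I=(c)+I^2$ and $(c)B=IB$. Suppose that an ideal $\mathfrak k\subset R$ satisfies*
$$\mathfrak kI\subset(c),\qquad I+\mathfrak kA=A,\qquad \dim R/\mathfrak k\le n-2 .$$
*Then $I=(F)$ for some row $F\equiv c\pmod{I^2}$.*

*Proof.* We may apply elementary operations over $A$ to $c$, since they can be undone on $F$.

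*Step 1: a nearby row with a monic entry.* The set $X=V(\mathfrak kB)$ has dimension $\le n-2$, by (D) applied to $R/\mathfrak k$. It contains no zero of $c$, because $(c)B+\mathfrak kB=B$. View $X$ inside $\operatorname{Spec}A$ and apply Lemma 1. After adding multiples of $c_n$, the row $(c_1,\dots,c_{n-1})$ has no zero in $X$. Hence $(c_1,\dots,c_{n-1})+\mathfrak k^2A$ contains a monic polynomial $p$.

For large $N$, the last entry of
$$h=(c_1,\dots,c_{n-1},\,c_n+T^Np)$$
is monic, and its degree $m$ exceeds the degrees of the other entries. Adding a combination of $c_1,\dots,c_{n-1}$ to $c_n$, we arrange that $c\equiv h\pmod{\mathfrak k^2A}$.

Now
$$\mathfrak kA=\mathfrak kI+\mathfrak k^2A\subset(c)+\mathfrak k^2A=(h)+\mathfrak k^2A .$$
So $E=\mathfrak k\cdot A/(h)$ satisfies $\mathfrak kE=E$. It is a finite $R$-module because $h_n$ is monic. By Nakayama's lemma there is $t\in1+\mathfrak k$ with
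$$t\,\mathfrak k\subset(h).\tag{2}$$
The entries of $t(c-h)$ then lie in $\mathfrak k\cdot(h)$. Hence
$$tc=hM$$
for some $n\times n$ matrix $M$ over $A$ that is congruent to the identity modulo $\mathfrak kA$.

*Step 2: the substitution.* Choose $\theta\in I^2$ with $\theta\equiv1\pmod{\mathfrak kA}$, and put
$$\eta=\theta\,t\det M,\qquad s=1-t\eta,\qquad h^*=s^m\,h\Big(T+\frac{1-s}{s}\Big).$$
The last expression means $H(sT+1-s,\,s)$, where $H(U,V)=V^mh(U/V)$ is the homogenization of $h$ in degree $m$. Thus $h^*\in A^n$, and
$$\eta\equiv1 \pmod{\mathfrak kA},\qquad s\in\mathfrak kA,\qquad h^*\equiv h \pmod{1-s},\qquad h^*_n\equiv1 \pmod s .$$
Write $h^*=h+t\eta r$ with $r\in A^n$, and define
$$F=c+\eta\,rM .$$
Then $F\equiv c\pmod{I^2}$ and $tF=h^*M$. By (N), it remains to show that every zero $\mathfrak p$ of $F$ contains $I$.

Suppose $\eta\in\mathfrak p$. Then $\mathfrak p\supset(c)\supset\mathfrak kI$ and $\mathfrak p\not\supset\mathfrak k$, so $\mathfrak p\supset I$.

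Suppose $\eta\notin\mathfrak p$. Then $t$ and $M$ are invertible over the residue field $\kappa(\mathfrak p)$, so $h^*$ vanishes at $\mathfrak p$. Since $h_n^*\equiv1\pmod s$, we have $s\notin\mathfrak p$, and therefore $\mathfrak k\not\subset\mathfrak p$. But the $R$-algebra map
$$A\to\kappa(\mathfrak p),\qquad T\mapsto T+\frac{1-s}{s},$$
sends $h$ to $s^{-m}h^*=0$. By (2) it kills $t\mathfrak k$. As $t\mathfrak k\subset R$, this means $t\mathfrak k\subset\mathfrak p$, a contradiction. ∎

## 5. Proof of the Theorem

Put $J=I\cap R$. By (D), $\operatorname{ht}J\ge n-1$, so $\dim R/J\le d-n+1\le n-2$. Using (D) again,
$$\dim A/JA\le n-1,\qquad \dim B/JB\le n-2,\qquad \dim B\le 2n-3 .$$

*Step 1: a lift over $A$ that generates $IB$.* Apply Lemma 1 to $f=(f_1,\dots,f_n)$ with $\mathfrak a=I^2$ and $X=V(JA)$. We get a row $a\equiv f\pmod{I^2}$ such that $\operatorname{ht}\,(a)\ge n$ and no extra zero of $a$ contains $J$.

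Lemma 2 applies to $a$, $G$ and the ideals $JB\subset IB$. It gives $\sigma$, $e$ and $b=a\sigma$. Put
$$\mathfrak b=A\cap(b_1,\dots,b_{n-1})B .$$
Since $\mathfrak b$ is finitely generated, there is a monic common denominator $q$ of positive degree such that
$$\sigma\in GL_n(A_q),\qquad e\in J^2A_q,\qquad \mathfrak b\subset(b_1,\dots,b_{n-1})A_q .$$
Define
$$c=a+(0,\dots,0,q^Ne)\,\sigma^{-1},\qquad\text{so that}\qquad c\sigma=(b_1,\dots,b_{n-1},\,b_n+q^Ne).$$
For large $N$ we have $c\in A^n$ and
$$c\equiv a\pmod{qJ^2A}.\tag{3}$$
In particular $c\equiv f\pmod{I^2}$.

For large $N$, the element $b_n+q^N$ is also a unit of $B$. Indeed, if $b_n=\beta/q^k$ with $\beta\in A$, then $\beta+q^{N+k}$ is monic. Lemma 2(ii) now gives $(c)B=IB$.

*Step 2: its extra zeros.* Let $K\subset A$ be the annihilator of $I/(c)$. By (N), $V(K)$ is the set of extra zeros of $c$. Since $(c)B=IB$, the ideal $K$ contains a monic polynomial. By (3), an extra zero of $c$ containing $J$ would be an extra zero of $a$ containing $J$. Hence $K+JA=A$.

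We claim that every prime $\mathfrak p\supset K$ has height $\ge n$.

- If $q\in\mathfrak p$, then $\mathfrak p\supset(a)$ by (3), and $\operatorname{ht}\,(a)\ge n$.
- If $q\notin\mathfrak p$, then $c\sigma$ vanishes at $\mathfrak p$. So $\mathfrak p$ contains $\mathfrak b$, and hence a minimal prime $\mathfrak p_0$ of $\mathfrak b$. Monic polynomials are nonzerodivisors modulo $\mathfrak b$, so $\mathfrak p_0$ contains none. Thus $\mathfrak p_0\ne\mathfrak p$, and $\operatorname{ht}\mathfrak p_0\ge n-1$ by Lemma 2(i).

This proves the claim, so $\dim A/K\le d+1-n\le n-2$.

*Step 3: conclusion.* Put $\mathfrak k=K\cap R$, so that $\mathfrak kI\subset(c)$. The extension $R/\mathfrak k\subset A/K$ is finite, so $\dim R/\mathfrak k\le n-2$. By lying over, $K+JA=A$ implies $\mathfrak k+J=R$, and hence $I+\mathfrak kA=A$.

Lemma 3 now gives a row $F$ with $I=(F)$ and $F\equiv c\equiv f\pmod{I^2}$. ∎
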